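\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\operatorname{Nm}}

\title[Del Pezzo surfaces of type $2\mathbf{D}_4$]{Linear growth and accumulating covers for del Pezzo surfaces of degree $1$ with two $\mathbf{D}_4$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 11G05, 11N36, 14G05}

\begin{document}

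\begin{abstract}
We prove linear growth for every del Pezzo surface of degree $1$ with two $\mathbf{D}_4$ singularities, over every number field. Over $\Q$, we show that each of these surfaces satisfies the lower bound predicted by Manin's conjecture, even after an arbitrary thin set is removed. For infinitely many of them, every dense open subset contains more points than predicted, by a factor $\log B$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational points on elliptic fibrations}

This article studies rational points of bounded height on del Pezzo surfaces of degree $1$ with two singularities of type $\mathbf{D}_4$. Let $k$ be a number field with ring of integers $\OO$. Let $f \in \OO[z]$ be a monic separable cubic, put $F(s,t) = t^3 f(s/t)$, and let $Q \in \OO[u,v]$ be a non-degenerate quadratic form. We consider the surface $V \subset \PP(3,2,1,1)$ given by
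\begin{equation}\label{surface}
y^2 = F(x, Q(u,v)),
\end{equation}
and its open subset $U$ defined by $yQ(u,v) \neq 0$. Every surface of the type in question has such an equation (see Lemma \ref{picard}). With the usual normalized absolute values, an anticanonical height is
\[
H(y:x:u:v) = \prod_w \max \{ |y|_w^{1/3}, |x|_w^{1/2}, |u|_w, |v|_w \}.
\]
For $\mathcal{S} \subset V(k)$, let $N(\mathcal{S};B)$ be the number of points of $\mathcal{S}$ of height at most $B$.

Let $\rho$ be the Picard rank over $k$ of the minimal desingularization of $V$. In its original form \cite{FMT}, Manin's conjecture predicts that $N(U'(k);B) \sim cB(\log B)^{\rho-1}$ for a suitable dense open subset $U'$. The version proposed by Peyre \cite{Peyre} allows a thin set to be removed.

Munshi \cite{Munshi} obtained the upper bound $B^{5/4+\eps}$ for certain surfaces \eqref{surface} over $\Q$ for which $f$ has one rational root. Le Boudec \cite{LB} proved the bound $B^{1+\eps}$ when $k = \Q$ and $f$ has three rational roots, and he remarked that his argument should adapt to Munshi's examples. Woo \cite{Woo} has since given an asymptotic formula for certain integral points on a family of surfaces of type $2\mathbf{D}_4$. For rational points, Manin's conjecture is open for del Pezzo surfaces of degree $1$ with Du Val singularities (see \cite{CDH}).

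Our first result removes both hypotheses from Le Boudec's theorem. Throughout, $B$ is large. Implied constants may depend on $\eps$, $k$, $f$, $Q$, and on any open or thin set under discussion.

\begin{theorem}\label{upper}
For all $k$, $f$, $Q$ as above and all $\eps > 0$, we have
\[
N(U(k);B) \ll B^{1+\eps}.
\]
\end{theorem}

Our next results concern the power of $\log B$, and for these we take $k = \Q$. Let $D$ be the discriminant of the splitting field of $Q$, so that $D = 1$ if $Q$ is isotropic. Let $r_f$ be the number of irreducible factors of $f$. By Lemma \ref{picard},
\[
\rho =
\begin{cases}
3 + 2r_f & \text{if } D = 1, \\
5 & \text{if } D \neq 1,\ r_f = 2 \text{ and } f \text{ splits over } \Q(\sqrt{D}), \\
2 + r_f & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{lower}
Let $k = \Q$. For all $f$ and $Q$, and for every thin set $\TT \subset V(\Q)$, we have
\[
N(U(\Q) \smallsetminus \TT; B) \gg B(\log B)^{\rho - 1}.
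\]
\end{theorem}

In the case $r_f = 3$, $Q = uv$, Le Boudec proved the lower bound $B$ and asked for $B(\log B)^8$. The main difficulty in Theorem \ref{lower} lies in the case $D \neq 1$, where the fibres of the natural conic bundle on $V$ need not have rational points.

The original conjecture is in fact false for the family \eqref{surface}.

\begin{theorem}\label{thin}
Let $k = \Q$. Assume that $f$ has a rational root $z_0$ such that $f'(z_0)$ is a square in $\Q(\sqrt{D})$. Consider the thin set
\[
\TT_0 = \{ (y:x:u:v) \in U(\Q) : x - z_0 Q(u,v) \in D\Q^{*2} \},
\]
and assume that it is not empty, which is automatic if $D = 1$. Then, for every dense open subset $U'$ of $V$,
\[
N(\TT_0 \cap U'; B) \gg
\begin{cases}
B(\log B)^7 & \text{if } D = 1, \\
B(\log B)^4 & \text{if } D \neq 1.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{counter}
Let $V$ be one of the surfaces
\begin{align*}
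y^2 &= x(x^2 + cuvx + u^2v^2), \qquad c \in \Z \smallsetminus \{\pm 2\}, \\
y^2 &= x(x^2 + (u^2+v^2)x - (u^2+v^2)^2).
\end{align*}
Then $N(U'(\Q);B) \gg B(\log B)^{\rho}$ for every dense open subset $U'$ of $V$.
\end{corollary}

Theorem \ref{thin} also applies within Le Boudec's family. The surface $y^2 = x^3 - (u^2+v^2)^2 x$ has $\rho = 5$, and for $z_0 = 0$ the set $\TT_0$ contains $(6:-4:1:2)$. Thus $\TT_0$ alone contributes $\gg B(\log B)^{\rho-1}$ points.

The set $\TT_0$ comes from a double cover of $V$. Gao \cite{Gao} showed that quasi-\'etale covers can violate the original conjecture for surfaces, and he gave unconditional examples of types $4\mathbf{A}_1$, $\mathbf{D}_4 + 3\mathbf{A}_1$, $3\mathbf{A}_2$ and $\mathbf{E}_6 + \mathbf{A}_2$. Those examples use known cases of the conjecture on the cover, whereas here the count on the cover has to be carried out.

We prove neither an asymptotic formula nor an upper bound matching Theorem \ref{lower} outside a thin set.

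\subsection{Integral points of small height on quadratic twists}

As in \cite{LB}, the upper bound comes from counting integral points on the quadratic twists $y^2 = F(x,n)$ of a fixed elliptic curve. We make no assumption on its $2$-torsion. Put $d_k = [k:\Q]$.

\begin{theorem}\label{integral}
There are $O(B^{1+\eps})$ triples $(y,x,n) \in \OO^3$ such that $y^2 = F(x,n)$, $yn \neq 0$, and
\[
\max \{ |\sigma y|^{1/3}, |\sigma x|^{1/2} \} \leq B^{1/d_k}
\]
for every embedding $\sigma : k \to \mathbb{C}$.
\end{theorem}

\subsection{Outline of the article}

For Theorem \ref{integral} we perform a $2$-descent in the cubic algebra $k[z]/(f)$. The resulting equation is linear in one variable and quadratic in another. Following Le Boudec \cite{LBthree}, we fibre it by lines or by conics according to the sizes of these variables. The conics are treated by an auxiliary prime argument that goes back to Heath-Brown \cite{HB}.

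For the lower bounds we sum over the fibres of a conic bundle, as in \cite{FLS} and \cite{BS}. Our bundle has non-reduced fibres. We therefore need to count values of a binary quartic form which are norms from $\Q(\sqrt{D})$ and have a square factor as large as a power of the variables. This lies beyond the level of distribution given by Daniel's method \cite{Daniel}. In section \ref{norms} we weight some factors of the quartic form by representation numbers and apply the half-dimensional sieve to another one. We sift to just below the square root and subtract the unwanted values, an idea due to Iwaniec \cite{Iw72}. Theorems \ref{upper}, \ref{lower} and \ref{thin} are deduced in section \ref{points}.

\section{Preliminaries}

\subsection{Geometry of the surfaces}

\begin{lemma}\label{picard}
Every del Pezzo surface of degree $1$ over $k$ with two geometric singularities of type $\mathbf{D}_4$ has an equation \eqref{surface}. If $k = \Q$, then $\rho = 2 + r_f + \kappa$. Here $\kappa$ is the number of irreducible factors of $tF(s,t)$ such that $D$ is a square in the field generated by a root.
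\end{lemma}

\begin{proof}
Write the surface as $y^2 = x^3 + F_4(u,v)x + F_6(u,v)$. A $\mathbf{D}_4$ singularity is a triple point of the branch curve. So it has $x = 0$, and $F_4$ and $F_6$ vanish there to orders at least $2$ and $3$. The two singularities lie above the roots of a quadratic form $Q$ over $k$, whence $F_4 \in kQ^2$ and $F_6 \in kQ^3$. The resulting cubic is separable because the singularities are isolated. Rescaling makes the coefficients integral.

At each singular point, $Q$ is a local coordinate. One blow-up produces the central exceptional curve, with coordinate $(x:Q)$, and leaves three nodes at the roots of $f$. So the eight exceptional curves are indexed by the roots of $Q$ and by the pairs consisting of a root of $Q$ and a root of $f$. Together with the canonical class, they form a basis of the geometric Picard group tensored with $\Q$. The number of Galois orbits on this basis is $2 + r_f + \kappa$.
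\end{proof}

We shall use the morphism $\pi : U \to \PP^1$ given by $(x:Q(u,v))$. Its fibre above $(z:1)$, for $f(z) \neq 0$, is an open subset of the smooth conic $(y/Q)^2 = f(z)Q(u,v)$.

\subsection{Descent argument}

Let $K = k[z]/(f)$, let $\theta$ be the class of $z$, and let $\OO_K$ be the maximal order of $K$. We write $\|\cdot\|$ for the absolute norm of an ideal or an element. Let $z = (s:t) \in \PP^1(k)$ satisfy $F(s,t) \neq 0$. There is a unique factorization
\[
(s - t\theta)\OO_K = (s\OO + t\OO)\, \mathfrak{a}\mathfrak{b}^2,
\]
where $\mathfrak{a}$ and $\mathfrak{b}$ are integral ideals of $\OO_K$ and $\mathfrak{a}$ is squarefree. These ideals depend only on $z$. We set $a(z) = \|\mathfrak{a}\|$ and $b(z) = \|\mathfrak{b}\|$.

Let $\mathfrak{p}$ be a prime of $k$ not dividing $\operatorname{disc} f$, so that $\OO_K$ agrees with $\OO[\theta]$ at $\mathfrak{p}$. We have $\theta \equiv s/t$ modulo any prime factor of $\mathfrak{a}\mathfrak{b}$ above $\mathfrak{p}$. There is therefore at most one such factor, and it has degree $1$. Hence
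\begin{equation}\label{squarefree}
\mathrm{N}_{K/k}\mathfrak{a} \text{ is squarefree away from } \operatorname{disc} f.
\end{equation}
We repeatedly use a consequence of the unit theorem: a non-zero integral ideal has $O(B^\eps)$ generators whose conjugates are all bounded by $B^{O(1)}$.

\begin{lemma}\label{descent}
For fixed $z$, the number of triples in Theorem \ref{integral} with $(x:n) = z$ is
\[
\ll B^{1+\eps} a(z)^{-2/3} b(z)^{-1/3}.
\]
If there is such a triple, then $z$ has height at most $B^{O(1)}$.
\end{lemma}

\begin{proof}
The conjugates of $n$ are bounded by $B^{O(1)}$. This is clear if $f(0) \neq 0$. If $f(0) = 0$, then $x \neq 0$, so $|\sigma x| \geq B^{-O(1)}$, and $F(x,n)$ is quadratic in $n$ with leading coefficient $f'(0)x \neq 0$. This gives the bound again, and the second assertion follows.

Put $\mathfrak{g} = x\OO + n\OO$, so that $y^2\OO = \mathfrak{g}^3 \mathrm{N}_{K/k}(\mathfrak{a}\mathfrak{b}^2)$. Then $\mathfrak{g} = \mathfrak{a}_0\mathfrak{w}^2$, where $\mathfrak{a}_0$ is the squarefree part of $\mathrm{N}_{K/k}\mathfrak{a}$ and $\mathfrak{w}$ is integral. By \eqref{squarefree} we have $\|\mathfrak{a}_0\| \gg a(z)$. Therefore
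\[
\|\mathfrak{w}\|^3 a(z)^2 b(z) \ll \|y\| \leq B^3,
\]
which leaves $O(Ba(z)^{-2/3}b(z)^{-1/3})$ choices for $\mathfrak{w}$. Finally, $\mathfrak{g}$ and $z$ determine $n\OO$, and so they determine the triple up to $O(B^\eps)$ possibilities.
\end{proof}

\subsection{Geometry of numbers}

\begin{lemma}\label{count}
Let $A_1, A_2 \geq 1$. The number of $z \in \PP^1(k)$ of height at most $B^{O(1)}$ with $A_1 \leq a(z) < 2A_1$ and $A_2 \leq b(z) < 2A_2$ is $O(B^\eps A_1^{2/3}A_2^{1/3})$.
\end{lemma}

\begin{proof}
By the finiteness of class groups, there is a fixed integer $m_1$ for which we can choose $\beta \in \mathfrak{b}$ with $\beta\mathfrak{b}^{-1} \mid m_1$, and integral coordinates of $z$ whose greatest common divisor divides $m_1$. Multiply these coordinates by $m_1^2$ and call the result $(s,t)$. Then
\[
s - t\theta = \alpha\beta^2, \qquad \alpha \in \mathfrak{a}.
\]
The ideals $s\OO + t\OO$, $\alpha\mathfrak{a}^{-1}$ and $\beta\mathfrak{b}^{-1}$ divide a fixed integer $m_0$, which we take divisible by $2\operatorname{disc} f$.

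After adjusting by units, all conjugates of $\alpha$ and $\beta$ have absolute value between $B^{-O(1)}$ and $B^{O(1)}$. There are thus $O(B^\eps A_1)$ possible $\alpha$ and $O(B^\eps A_2)$ possible $\beta$. At the cost of a power of $\log B$, we confine the absolute value of each conjugate to a dyadic interval.

Let $\theta_1, \theta_2, \theta_3$ be the roots of $f$ in its splitting field. Let $\alpha_i$ and $\beta_i$ be the corresponding images of $\alpha$ and $\beta$, and put $\xi_i = s - t\theta_i = \alpha_i\beta_i^2$. For $i \neq j$, the ideal $(\xi_i,\xi_j)$ contains $(\theta_i - \theta_j)s$ and $(\theta_i - \theta_j)t$, so it divides $m_0^2$.

\emph{The case $A_1 \geq A_2$.} Fix $\beta$. Consider two distinct points $(s:t)$ and $(s':t')$, and put $\Delta = st' - s't$. Each $\beta_i^2$ divides $\Delta = t'\xi_i - t\xi_i'$, so $(\mathrm{N}_{K/k}\beta)^2$ divides $m_0^4\Delta$. On the other hand, multiplying the three identities
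\[
(\theta_i - \theta_j)\Delta = \xi_i\xi_j' - \xi_j\xi_i'
\]
gives $|\sigma\Delta|^3 \ll |\sigma(\xi_1\xi_2\xi_3)|^2$ for every embedding $\sigma$ of $k$. Hence $\|\Delta\| \ll (A_1A_2^2)^{2/3}$.

By the prime ideal theorem, there is a prime $\mathfrak{q} \nmid m_0\mathrm{N}_{K/k}\beta$ with $\|\mathfrak{q}\| \asymp B^\eps (A_1/A_2)^{2/3}$. Comparing norms shows that $\mathfrak{q} \nmid \Delta$. So our points have distinct reductions modulo $\mathfrak{q}$, and there are at most $\|\mathfrak{q}\| + 1$ of them. Summing over $\beta$ gives the result.

\emph{The case $A_1 < A_2$.} Fix $\alpha$, and identify $\beta$ with its vector of coordinates in the basis $1, \theta, \theta^2$. This vector lies in $m_0^{-1}\OO^3$ and is primitive away from $m_0$. Its class in $\PP^2(k)$ determines $z$. It lies on the smooth conic
\[
\sum_{i=1}^3 \frac{\alpha_i\beta_i^2}{f'(\theta_i)} = 0,
\]
which has good reduction away from $m_0\mathrm{N}_{K/k}\alpha$.

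For each prime $\mathfrak{p} \nmid m_0$ dividing $\mathrm{N}_{K/k}\alpha$, choose a prime $\mathfrak{P}$ of the splitting field above it. It divides some $\alpha_i$, and it does not divide $\xi_j\xi_l$, where $\{i,j,l\} = \{1,2,3\}$. The equation leaves at most two values for $\beta_j/\beta_l$ modulo $\mathfrak{P}$. We fix all these values, which can be done in $O(B^\eps)$ ways. We also choose a prime $\mathfrak{q} \nmid m_0\mathrm{N}_{K/k}\alpha$ with $\|\mathfrak{q}\| \asymp B^\eps(A_2/A_1)^{1/3}$, and we fix the reduction of the point $\beta$ modulo $\mathfrak{q}$, in one of $\|\mathfrak{q}\| + 1$ ways.

Let $\Delta \in m_0^{-3}\OO$ be the determinant of three remaining vectors $\beta$. Up to the factor $\prod_{i<j}(\theta_j - \theta_i)$, it is the determinant of their images $\beta_i$. Hence $\|\Delta\| \ll A_2$, and every $\mathfrak{p}$ as above divides $\Delta$. By \eqref{squarefree}, the product of these primes has norm $\gg A_1$.

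After a change of coordinates in $\mathrm{GL}_3(\OO_{\mathfrak{q}})$, the three vectors are unit multiples of vectors $(1,w,w^2)$ with $w \in \mathfrak{q}\OO_{\mathfrak{q}}$. So $\mathfrak{q}^3$ divides $\Delta$ as well, and comparing norms gives $\Delta = 0$. A line meets the conic in at most two points. Each $\alpha$ therefore contributes $O(B^\eps\|\mathfrak{q}\|)$, and summing over $\alpha$ completes the proof.
\end{proof}

\subsection{Sieve estimates for quartic forms}\label{setting}

Here and in section \ref{norms} we work over $\Q$. Let $\chi$ be the primitive character attached to $\Q(\sqrt{D})$, with $\chi = 1$ if $D = 1$. We call a prime \emph{split} if $\chi(p) = 1$ and \emph{inert} if $\chi(p) = -1$.

Let $G = G_1 \cdots G_m$ be a separable binary quartic form, where $m \geq 2$ and each $G_j$ is irreducible over $\Q$, of degree $\delta_j$. Consider a positive integer $M$, a primitive vector $\bx_0 \in \Z^2$ and a closed disc $\mathcal{B} \subset \mathbb{R}^2$ of positive radius. We call these data \emph{admissible} if the following conditions hold.
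\begin{enumerate}
\item $M$ is divisible by $D$ and by every prime less than $100$.
\item Each $G_j$ has coefficients in $\Z[1/M]$, and $G$ is separable modulo every $p \nmid M$.
\item If $\bx \equiv \bx_0 \pmod{M}$, then each $G_j(\bx)$ is an integer coprime to $M$ and congruent to $1$ modulo $8D$.
\item Each $G_j$ is positive on $\mathcal{B}$.
\end{enumerate}
We fix admissible data, on which implied constants may depend.

For large $X$, let $\XX$ be the set of primitive $\bx \in \Z^2 \cap X\mathcal{B}$ with $\bx \equiv \bx_0 \pmod{M}$. For $\bx \in \XX$, the integers $G_j(\bx) \asymp X^{\delta_j}$ are pairwise coprime. For $\bq \in \Z_{>0}^m$ we write $q = q_1 \cdots q_m$, and similarly for other letters. Tuples are multiplied coordinatewise. We set
\[
\XX(\bq) = \{ \bx \in \XX : q_j \mid G_j(\bx) \text{ for all } j \}.
\]

Let $\nu_j(n)$ be the number of zeros of $G_j$ in $\PP^1(\Z/n\Z)$ if $(n,M) = 1$, and $0$ otherwise. This function is multiplicative, and $\nu_j(p^i) = \nu_j(p)$ for $i \geq 1$. Put
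\[
g(\bq) = \frac{\nu_1(q_1) \cdots \nu_m(q_m)}{q\prod_{p \mid q}(1 + 1/p)}
\]
if the $q_j$ are pairwise coprime, and $g(\bq) = 0$ otherwise. If $g(\bq) = 0$, then $\XX(\bq)$ is empty. Finally, let $c_M = M^{-2}\prod_{p \nmid M}(1 - p^{-2})$ and
\[
R(\bq) = \sup_{\mathcal{R}} \big| \#(\XX(\bq) \cap \mathcal{R}) - c_M g(\bq)\operatorname{vol}\mathcal{R} \big|.
\]
Here $\mathcal{R}$ runs over the subsets of $X\mathcal{B}$ defined by a lower bound, strict or not, on each $G_j$.

The next lemma is a version of Daniel's level of distribution estimate \cite{Daniel}.

\begin{lemma}\label{level}
Let $1 \leq L_1, L_2 \leq X^2$. The sum of $R(\bq)$ over all $\bq$ such that $q \leq L_1$, and $q_j \leq L_2$ whenever $\delta_j = 1$, is $O(X^{1+\eps}(L_1^{1/2} + L_2))$.
\end{lemma}

\begin{proof}
Assume $g(\bq) \neq 0$. The primitive vectors with $q_j \mid G_j(\bx)$ are partitioned among $\prod_j \nu_j(q_j)$ lattices $\Lambda$ of index $q$, each attached to a point of $\PP^1(\Z/q\Z)$. Let $\lambda$ be the first minimum of $\Lambda$. For squarefree $l$ coprime to $M$, the lattice $\Lambda \cap l\Z^2$ has index $ql^2/(q,l)$ and first minimum $\lambda_l \geq \lambda l/(q,l)$. The number of its points in $\mathcal{R}$ congruent to $\bx_0$ modulo $M$ is
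\[
\frac{(q,l)\operatorname{vol}\mathcal{R}}{M^2ql^2} + O\big( \min \{ X/\lambda_l, (X/\lambda_l)^2 \} \big).
\]
Indeed, if $\lambda_l \ll X$, this is the usual estimate for a region bounded by $O(1)$ arcs of length $O(X)$. Otherwise there is no such point, as $\mathbf{0} \notin \mathcal{R}$, and the main term is $O(X^2/\lambda_l^2)$.

We bound the minimum by $(X/\lambda_l)^{1+\eps}$, multiply by $\mu(l)$ and sum over $l$. This gives $R(\bq) \ll X^{1+\eps}\sum_\Lambda \lambda^{-1}$.

A shortest vector $\mathbf{v}$ of $\Lambda$ satisfies $|\mathbf{v}| \ll L_1^{1/2}$, and $q_j$ divides $G_j(\mathbf{v})$ in $\Z[1/M]$. If $G(\mathbf{v}) \neq 0$, then $\mathbf{v}$ arises from $O(X^\eps)$ pairs $(\bq,\Lambda)$, and the sum of $1/|\mathbf{v}|$ is $O(L_1^{1/2})$. Otherwise exactly one $G_j$ vanishes at $\mathbf{v}$, and it is linear. Then $\mathbf{v}$ arises from $O(X^\eps L_2)$ pairs, and the sum of $1/|\mathbf{v}|$ along this line is $O(\log X)$.
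\end{proof}

The following upper bound is proved by Shiu's method \cite{Shiu}. We write $\vartheta(n) = n/\varphi(n)$, and $\tau$ is the divisor function.

\begin{lemma}\label{shiu}
Let $\phi_1, \dots, \phi_m$ be multiplicative functions with $0 \leq \phi_j \leq \tau^3$ on integers coprime to $M$. Uniformly in $\bq$ and in the $\phi_j$,
\begin{multline*}
\sum_{\bx \in \XX(\bq)} \prod_{j} \phi_j\Big( \frac{G_j(\bx)}{q_j} \Big)
\ll X^2 g(\bq)\vartheta(q)^4 \exp\Big( \sum_j \sum_{p \leq X} \frac{(\phi_j(p) - 1)\nu_j(p)}{p} \Big) \\
+ X^\eps \sum_{\be :\, e \leq X^{1/10}} R(\bq\be).
\end{multline*}
\end{lemma}

\begin{proof}
Put $Z = X^{1/20}$, $n_j = G_j(\bx)/q_j$ and $n = n_1 \cdots n_m$. Write $n$ as a product of powers of increasing primes. Let $e$ be the longest initial product not exceeding $Z$, and put $e_j = (e,n_j)$. Let $P$ be the least prime factor of $n/e$, with $P = \infty$ if $e = n$. We shall use the inequality
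\[
g(\bq\be) \leq g(\bq)\prod_j \frac{\nu_j(e_j)}{e_j}.
\]
Every remainder that arises below is covered by the last term of the lemma, so we discuss only main terms.

Suppose first that $P \leq Z^{1/2}$, and that $e \leq Z^{1/2}$ or $P \leq (\log X)^2$. Then $n$ has a divisor in $(Z^{1/2},Z]$ which is either a proper prime power or free of prime factors exceeding $(\log X)^2$. The sum of the reciprocals of such integers is $O(Z^{-1/5})$. As the summand is $O(X^\eps)$, these $\bx$ contribute $O(X^2g(\bq)Z^{-1/6})$, which is acceptable.

For the other $\bx$, put $i = 1$ if $P > Z^{1/2}$. Otherwise define $i \geq 2$ by $Z^{1/(i+1)} < P \leq Z^{1/i}$; in this case $e > Z^{1/2}$ and $i \leq \log Z/\log\log X$. The integer $n/e$ has $O(i)$ prime factors, counted with multiplicity, so the summand is at most $\exp(O(i))\prod_j \phi_j(e_j)$.

Fix $i$ and $\be$. We apply an upper bound sieve of level $Z$ to $\XX(\bq\be)$, using the primes $p \leq Z^{1/(i+1)}$ that do not divide $qe$. Such a prime has density $\sum_j \nu_j(p)/(p+1) \leq 4/p$. Hence the contribution of $(i,\be)$ is
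\[
\ll \exp(O(i))\, X^2g(\bq)\vartheta(q)^4 \exp\Big( -\sum_j \sum_{p \leq X} \frac{\nu_j(p)}{p} \Big) \prod_j \frac{\phi_j(e_j)\nu_j(e_j)\vartheta(e_j)^4}{e_j}.
\]
The last product sums over $\be$ to $O\big(\exp(\sum_j \sum_{p \leq X} \phi_j(p)\nu_j(p)/p)\big)$. This settles the case $i = 1$.

For $i \geq 2$, insert the factor $(e/Z^{1/2})^{\delta} \geq 1$, where $\delta = Ci/\log Z$ and $C$ is a large constant. For large $X$ we have $\delta \leq 1/4$ and $\sum_{p \leq Z^{1/i}}(p^\delta - 1)/p \ll_C 1$. Since $e$ has no prime factor exceeding $Z^{1/i}$, the sum over $\be$ gains a factor $O_C(\exp(-Ci/2))$. The sum over $i$ is then bounded.
\end{proof}

We also need the half-dimensional sieve of Iwaniec (see \cite[Theorem 1]{Iw80}, or \cite[Theorem 11.13 and Chapter 14]{FI}).

\begin{lemma}\label{half}
Let $(a_n)$ be a finitely supported non-negative sequence and let $\mathcal{P}$ be a set of primes. For squarefree $e$ composed of primes in $\mathcal{P}$, write $\sum_{e \mid n} a_n = h(e)\mathcal{M} + \mathcal{E}_e$, where $\mathcal{M} > 0$ and $h$ is multiplicative with $0 \leq h(p) < 1$. Assume that, for $2 \leq w < w'$,
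\[
\prod_{\substack{w \leq p < w' \\ p \in \mathcal{P}}} (1 - h(p))^{-1} \leq \Big( \frac{\log w'}{\log w} \Big)^{1/2} \Big( 1 + \frac{C}{\log w} \Big).
\]
Let $P_0 \geq 2$ and $L = P_0^{\varsigma}$ with $1 < \varsigma \leq 3$. Then the sum of $a_n$ over the $n$ having no prime factor $p < P_0$ in $\mathcal{P}$ is at least
\[
\mathcal{M} \big( \ell(\varsigma) + O_C((\log L)^{-1/6}) \big) \prod_{\substack{p < P_0 \\ p \in \mathcal{P}}} (1 - h(p)) - \sum_{e \leq L} |\mathcal{E}_e|.
\]
Here $\ell(\varsigma)$ is a positive absolute constant times $\varsigma^{-1/2}\int_1^\varsigma (t(t-1))^{-1/2}\,\mathrm{d}t$. In particular $\ell(\varsigma) \gg (\varsigma - 1)^{1/2}$.
\end{lemma}

\section{Integral points of small height on quadratic twists}

\subsection{Proof of Theorem \ref{integral}}

We sort the triples according to $z = (x:n)$. By Lemma \ref{descent}, this point has height at most $B^{O(1)}$. So the pair $(a(z),b(z))$ lies in one of $O((\log B)^2)$ dyadic boxes. By Lemmas \ref{descent} and \ref{count}, the box indexed by $(A_1,A_2)$ contributes
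\[
\ll B^\eps A_1^{2/3}A_2^{1/3} \cdot B^{1+\eps}A_1^{-2/3}A_2^{-1/3} = B^{1+2\eps}.
\]
The theorem follows. \qed

\section{Norms among the values of quartic forms}\label{norms}

We keep the notation of section \ref{setting}. Let $K_j$ be the field generated by a root of $G_j$. Let $I$ be the set of $j$ for which $D$ is not a square in $K_j$, and put $\kappa = m - \#I$. If $j \notin I$ and $\nu_j(p) > 0$, then $K_j$ embeds in $\Q_p$, so $p$ is split. By the prime ideal theorem, there are constants $c_j$, $c_j'$ such that
\begin{equation}\label{mertens}
\begin{aligned}
\sum_{p \leq w} \frac{\nu_j(p)}{p} &= \log\log w + c_j + O\Big( \frac{1}{\log w} \Big) && (1 \leq j \leq m), \\
\sum_{p \leq w} \frac{\chi(p)\nu_j(p)}{p} &= c_j' + O\Big( \frac{1}{\log w} \Big) && (j \in I).
\end{aligned}
\end{equation}

Let $r = 1 * \chi$. Define a multiplicative function $r^*$ by
\[
r^*(p) = r(p)(1 - 1/p)^2, \qquad r^*(p^i) = \min\{r(p^i),1\}(1 - 1/p)^2 \quad (i \geq 2).
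\]
Fix $J \subset \{1, \dots, m\}$, write $G_J = \prod_{j \in J} G_j$, and set
\[
\Omega(\bx) = \sum_{\substack{b \leq X^{1/100} \\ b^2 \mid G_J(\bx)}} \varphi(b)\, r^*\big( G(\bx)/b^2 \big).
\]

\begin{proposition}\label{main}
For large $X$, we have $\sum_{\bx \in \XX} \Omega(\bx) \gg X^2(\log X)^{\#J + \kappa}$.
\end{proposition}

If $I$ is not empty, we number the forms so that $1 \in I$. In all cases we put $I' = I \smallsetminus \{1\}$.

\subsection{A sum of representation numbers}

For $\bx \in \XX(\bq)$, let
\[
w_{\bq}(\bx) = \prod_{j \in I'} r\big( G_j(\bx)/q_j \big).
\]
For each prime $p$, let
\[
\sigma_p = 1 + \frac{p}{p+1} \cdot \frac{\chi(p)}{p - \chi(p)} \sum_{j \in I'} \nu_j(p).
\]
Then $\sigma_p = 1 + O(1/p)$, and $\sigma_p > 1/2$ by condition (1). We define
\[
\mathfrak{S}(\bq) = \prod_{p \mid q} \sigma_p^{-1} \cdot \prod_{j \in I'} \prod_{p \mid q_j} \Big( 1 - \frac{\chi(p)}{p} \Big)^{-1}.
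\]

\begin{lemma}\label{hyperbola}
There is a constant $C_0 > 0$ with the following property. If $q \leq X^2$, and $q_j$ is a square not exceeding $X^{1/50}$ for each $j \in I'$, then
\[
\sum_{\bx \in \XX(\bq)} w_{\bq}(\bx) = C_0X^2g(\bq)\big( \mathfrak{S}(\bq) + O(X^{-1/10}) \big) + O\Big( \sum_{\be} R(\bq\be) \Big).
\]
The last sum is over the $\be$ with $e_j \ll X^{\delta_j/2}$ for $j \in I'$ and $e_j = 1$ otherwise.
\end{lemma}

\begin{proof}
We may assume that $g(\bq) \neq 0$ and $I' \neq \emptyset$. For $j \in I'$, the integer $n_j = G_j(\bx)/q_j$ satisfies $\chi(n_j) = 1$. Hence
\[
r(n_j) = \sum_{e_j \mid n_j,\ e_j^2 \leq n_j} \chi(e_j) + \sum_{e_j \mid n_j,\ e_j^2 < n_j} \chi(e_j).
\]
Insert these identities and use the definition of $R$. Up to the stated remainders, our sum equals
\begin{equation}\label{integralform}
2^{\#I'}c_M\, g(\bq) \int_{X\mathcal{B}} \sum_{\substack{e_j^2 \leq G_j(\bx)/q_j \\ (j \in I')}} \chi(e)\frac{g(\bq\be)}{g(\bq)} \,\mathrm{d}\bx.
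\end{equation}

For $j \in I'$, let $\sum_n \lambda_j(n)n^{-s}$ be the $L$-function of the non-trivial quadratic Hecke character $\chi \circ \mathrm{N}_{K_j/\Q}$, and let $\mathcal{L}_j > 0$ be its value at $1$. We have $\lambda_j(p) = \chi(p)\nu_j(p)$ for $p \nmid M$. Since $\delta_j \leq 3$, the classical count of ideals in ray classes gives $\sum_{n \leq w} \lambda_j(n) \ll w^{2/3}$. Therefore
\[
\sum_{n \leq w} \frac{\lambda_j(n)}{n} = \mathcal{L}_j + O(w^{-1/4}) \qquad (w > 0).
\]
Comparing Euler factors shows that the summand in \eqref{integralform} is the Dirichlet convolution of $\prod_{j \in I'} \lambda_j(e_j)/e_j$ with a function $\psi_{\bq}$ satisfying $\sum_{\be} |\psi_{\bq}(\be)|e^{1/4} \ll q^\eps$. Each range of summation has length $\gg X^{49/100}$. So the inner sum equals
\[
\prod_{j \in I'} \mathcal{L}_j \cdot \sum_{\be} \psi_{\bq}(\be) + O(X^{-1/10}).
\]

The Euler factor of the summand at $p$ is $\sigma_p$ if $p \nmid q$. It is $(1 - \chi(p)/p)^{-1}$ if $p \mid q_j$ with $j \in I'$, and it is $1$ at the other prime factors of $q$. The main term is thus a positive constant times $\mathfrak{S}(\bq)$.
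\end{proof}

\subsection{Proof of Proposition \ref{main}}

Let $0 < \eta \leq 1/100$ and $Y = X^\eta$. Until $\eta$ is fixed, implied constants do not depend on it, and $X$ is large in terms of $\eta$. We first prove
\begin{equation}\label{first}
\sum_{b \leq Y} \mu^2(b)\, b \sum_{\substack{\bx \in \XX \\ b^2 \mid G_J(\bx)}} r\big( G(\bx)/b^2 \big) \gg_\eta X^2(\log X)^{\#J + \kappa}
\end{equation}
for sufficiently small $\eta$.

Consider the pairs of tuples $(\mathbf{b},\mathbf{d})$ with the following properties: $bd$ is squarefree and at most $Y$; all prime factors of $d$ are split; $b_j = 1$ for $j \notin J$; and $d_j = 1$ for $j \in I'$. To such a pair we attach $\bq = \mathbf{b}^2\mathbf{d}$, so that $q \leq Y^2$. Let $\Sigma$ be the sum of $b\,w_{\bq}(\bx)$ over these pairs and over the $\bx \in \XX(\bq)$ for which
\[
n_1 = G_1(\bx)/q_1
\]
has no inert prime factor. For such $\bx$ and for $j \notin I'$, all prime factors of $G_j(\bx)/b_j^2$ are split. So there are at most $r(G_j(\bx)/b_j^2)$ choices for $d_j$. It follows that the left-hand side of \eqref{first} is at least $\Sigma$.

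If $\lambda$ is non-negative, multiplicative and bounded on primes, we have the standard estimate $\sum_{n \leq Y} \mu^2(n)\lambda(n)/n \asymp \exp(\sum_{p \leq Y} \lambda(p)/p)$. We apply it with $n = bd$. By \eqref{mertens}, for every fixed real $C$,
\begin{equation}\label{outer}
\sum_{\mathbf{b},\mathbf{d}} b\,g(\bq)\vartheta(q)^C \asymp
\begin{cases}
(\log Y)^{\#J + \kappa} & \text{if } I = \emptyset, \\
(\log Y)^{\#J + \kappa + 1/2} & \text{if } I \neq \emptyset.
\end{cases}
\end{equation}
If $I = \emptyset$, then $w_{\bq} = 1$ and the condition on $n_1$ always holds. In that case \eqref{first} follows from \eqref{outer} and Lemma \ref{level}.

Assume now that $1 \in I$, and put
\[
L = X^{\delta_1/2 - 6\eta}, \qquad P_0 = X^{\delta_1/2 - 12\eta}, \qquad \Xi = X^2(\log Y)^{\#J + \kappa + 1/2}(\log X)^{-1/2}.
\]
Define $\Sigma_1$ in the same way as $\Sigma$, but excluding only the inert prime factors of $n_1$ which are less than $P_0$.

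\emph{A lower bound for $\Sigma_1$.} Fix $(\mathbf{b},\mathbf{d})$ with $g(\bq) \neq 0$. We sift the integers $n_1$, weighted by $w_{\bq}(\bx)$, by the inert primes. Lemma \ref{hyperbola}, with $q_1$ replaced by $eq_1$, supplies the data for Lemma \ref{half}. We get $\mathcal{M} = C_0X^2g(\bq)\mathfrak{S}(\bq)$ and
\[
h(p) =
\begin{cases}
\nu_1(p)/((p+1)\sigma_p) & \text{if } p \nmid q, \\
1/p & \text{if } p \mid q_1, \\
0 & \text{otherwise.}
\end{cases}
\]
In all cases $h(p) < 1/2$ and $h(p) \leq \nu_1(p)/p + O(p^{-2})$. By \eqref{mertens}, the hypothesis of Lemma \ref{half} holds uniformly in $\bq$, and the product in its conclusion is $\gg (\log X)^{-1/2}$. Moreover $1 + 4\eta \leq \varsigma \leq 2$ and $\mathfrak{S}(\bq) \gg \vartheta(q)^{-O(1)}$.

We multiply by $b \leq X^\eta$ and sum over $(\mathbf{b},\mathbf{d})$. Each remainder $R$ occurs $O(X^\eps)$ times, and Lemma \ref{level} applies with $L_1 \ll X^{2-4\eta}$ and $L_2 \ll X^{1/2+2\eta}$. So these remainders total $O(X^{2-\eta/2})$. The terms $O(X^{-1/10})$ of Lemma \ref{hyperbola} total $O(X^{2-1/11})$. By \eqref{outer},
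\begin{equation}\label{sigmaone}
\Sigma_1 \gg \eta^{1/2}\,\Xi.
\end{equation}

\emph{An upper bound for $\Sigma_1 - \Sigma$.} Since $\chi(n_1) = 1$, the integer $n_1$ has an even number of inert prime factors, counted with multiplicity. So in every term of $\Sigma_1 - \Sigma$ it has a prime factor $p$ with $P_0 \leq p \ll X^{\delta_1/2}$.

For each such $p$ we apply Lemma \ref{shiu} with $q_1$ replaced by $pq_1$. We let $\phi_1$ be the indicator function of the integers with no inert prime factor less than $P_0$. We take $\phi_j = r$ for $j \in I'$, and $\phi_j = 1$ for $j \notin I$. By \eqref{mertens}, and because $P_0 \geq X^{1/3}$, the main term is
\[
\ll p^{-1}X^2g(\bq)\vartheta(q)^4(\log X)^{-1/2}.
\]
The sum of $1/p$ over the range in question is $O(\eta)$. Since $\delta_1 \leq 3$, Lemma \ref{level} applies to the remainders with $L_1 \ll X^{8/5+2\eta}$ and $L_2 \ll X^{3/5+2\eta}$. After multiplication by $b$ and summation over $p$, $\mathbf{b}$ and $\mathbf{d}$, they total $O(X^{19/10})$. Hence, by \eqref{outer},
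\[
\Sigma_1 - \Sigma \ll \eta\,\Xi.
\]
Comparing with \eqref{sigmaone}, we can fix $\eta$ so small that $\Sigma \geq \Sigma_1/2$. This proves \eqref{first}.

\emph{Conclusion.} Let $\phi(n) = r(n)^2/r^*(n)$ if $r(n) > 0$, and $\phi(n) = 0$ otherwise. Then $\phi$ is multiplicative, $\phi(p) = r(p) + O(1/p)$, and $\phi \leq \tau^3$ on integers coprime to $M$. Lemmas \ref{level} and \ref{shiu} and the estimates \eqref{mertens} give
\[
\sum_{b \leq Y} \frac{\mu^2(b)\,b^2}{\varphi(b)} \sum_{\substack{\bx \in \XX \\ b^2 \mid G_J(\bx)}} \phi\big( G(\bx)/b^2 \big) \ll X^2(\log X)^{\#J + \kappa}.
\]
The proposition follows from this bound, \eqref{first} and the Cauchy--Schwarz inequality. \qed

\section{Rational points on elliptic fibrations}\label{points}

\subsection{Proof of Theorem \ref{upper}}

Let $(y:x:u:v) \in U(k)$ have height at most $B$. Let $w$ be a finite place, and put $\mu_w = \max\{|u|_w,|v|_w\}$. If $|x|_w \leq \mu_w^2$, the local factor of the height is $\mu_w$. Otherwise $|y|_w^2 = |x|_w^3$, and the local factor is $|y/x|_w$. In both cases it lies in the value group, so the finite local factors define a fractional ideal.

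After rescaling, this ideal belongs to a fixed finite set of integral ideals. Rescaling again by a unit, we obtain coordinates in $\OO$ with
\[
\max \{ |\sigma y|^{1/3}, |\sigma x|^{1/2}, |\sigma u|, |\sigma v| \} \ll B^{1/d_k}
\]
for every $\sigma$. By Theorem \ref{integral}, there are $O(B^{1+\eps})$ possibilities for $(y,x,Q(u,v))$. Now factor $Q$ over its splitting field. The divisor bound and the unit theorem show that each non-zero value of $Q$ comes from $O(B^\eps)$ of our pairs $(u,v)$. \qed

\subsection{Points on the conics}

From now on $k = \Q$. Let $E = \Q[z]/(z^2 - D)$, with maximal order $\OO_E$ and norm $\Nm$. After a rational linear change of $(u,v)$, the form $Q$ is an integer multiple of the norm form of $\OO_E$. We absorb this integer into $F$. These operations change $H$ by a bounded factor and preserve the hypotheses of Theorem \ref{thin}. So we identify $(u,v)$ with $\omega \in E$ and assume that $Q = \Nm$. If $E$ is a field, we fix integral representatives of its ideal classes.

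Suppose that we are given admissible data, a set $J$, coprime binary forms $S$, $T$ over $\Q$ of the same positive degree, and a form $W$ over $\Q$ with no zero on $\mathcal{B}$. Suppose also that
\begin{equation}\label{model}
F(S,T) = c\,G_JW^2, \qquad T = c'\,G/G_J, \qquad cc' = \Nm\omega_0,
\end{equation}
for some $c, c' \in \Q^*$ and $\omega_0 \in E^*$. We assume that $\omega_0$ and the class representatives involve only primes dividing $M$.

\begin{lemma}\label{fibre}
Let $\delta > 0$ be a sufficiently small constant, let $X \leq B^\delta$ and let $\bx \in \XX$. Then the fibre of $\pi$ above $(S(\bx):T(\bx))$ contains $\gg BX^{-2}\Omega(\bx)$ rational points of height at most $B$.
\end{lemma}

\begin{proof}
Write $G_J(\bx) = ab_0^2$ with $a$ squarefree, and put $n = G(\bx)/b_0^2$. We have $r^*(nl^2) \leq r^*(n)$ for all $l$, and $\sum_{b \mid b_0} \varphi(b) = b_0$. Hence $\Omega(\bx) \leq b_0r^*(n)$. Since $n \asymp X^4/b_0^2$, it suffices to find $\gg Bn^{-1/2}r^*(n)$ points. We may assume that $r(n) > 0$.

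The integer $n$ is positive, has even valuation at inert primes, and is a square in $\Q_p$ for $p \mid 2D$. By the Hasse--Minkowski theorem, $n = \Nm\gamma_0$ for some $\gamma_0 \in E$.

Let $i$ be the number of primes dividing $n$ exactly once. They are all split. Choose $2^i$ ideals $\mathfrak{n}$ of norm $n$ which differ only above these primes. To each we attach $\gamma \in E$ such that $\Nm\gamma = n$, $\gamma$ has bounded denominator, $\gamma$ generates $\mathfrak{n}$ away from $M$, and both conjugates of $\gamma$ have absolute value between $X^{-O(1)}$ and $X^{O(1)}$. This is immediate if $D = 1$. Otherwise the ideal $\gamma_0^{-1}\mathfrak{n}$ has norm $1$, so it equals $\mathfrak{c}/\overline{\mathfrak{c}}$ for some ideal $\mathfrak{c}$. Write $\mathfrak{c} = \gamma_1\mathfrak{c}_0$, where $\mathfrak{c}_0$ is one of our representatives. We then take for $\gamma$ the product of $\gamma_0\gamma_1/\overline{\gamma}_1$ and a suitable unit of norm $1$.

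For $\zeta \in \OO_E$ with $\Nm\zeta \neq 0$, set
\begin{equation}\label{param}
y = c^2a^2b_0W(\bx)(\Nm\zeta)^3, \qquad x = caS(\bx)(\Nm\zeta)^2, \qquad \omega = \omega_0\gamma\zeta^2.
\end{equation}
By \eqref{model}, we have $\Nm\omega = caT(\bx)(\Nm\zeta)^2$ and $y^2 = F(x,\Nm\omega)$. So \eqref{param} is a point of the required fibre. Its coordinates have bounded denominators, and $S/T$ is bounded on $X\mathcal{B}$. Its height is therefore at most $B$ if both conjugates of $\gamma\zeta^2$ are bounded by $c_0B$, for a small constant $c_0 > 0$.

This condition confines $\zeta$ to a disc or a rectangle centred at the origin, of area $\asymp Bn^{-1/2}$ and diameter at most $B^{1/2}X^{O(1)}$. We keep the $\zeta$ which are primitive in $\OO_E$ and have norm coprime to $n$. By M\"obius inversion, with an error $O(B^{1/2}X^{O(1)}\log B)$, their number is
\begin{equation}\label{zeta}
\gg Bn^{-1/2}\vartheta(n)^{-2} \gg BX^{-3}.
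\end{equation}

A point determines $\omega$ up to $\Q^*$. If $p$ divides $n$ exactly once, the difference between the valuations of $\omega$ at the two primes above $p$ shows which of them divides $\mathfrak{n}$. So the point determines $\gamma$. It then determines $\zeta^2$ up to $\Q^*$, and hence the primitive element $\zeta$ up to $O(1)$ choices. As $r^*(n) = 2^i\vartheta(n)^{-2}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Let $M_0$ be a positive multiple of $8D\operatorname{disc} f$, of the primes less than $100$, and of the norms of the class representatives. Take for the $G_j$ the monic irreducible factors of $F$, indexed by $J$, together with $t/M_0^2$. Put $M = M_0^3$ and $\bx_0 = (1,M_0^2)$. Let $\mathcal{B}$ be a small disc around $(z,1)$, where $z$ exceeds every real root of $f$. These data are admissible. The relations \eqref{model} hold with
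\[
(S,T,W) = (s,t,1), \qquad c = 1, \qquad c' = M_0^2, \qquad \omega_0 = M_0.
\]
By Lemma \ref{picard}, we have $\#J + \kappa = \rho - 2$.

We now remove $\TT$. There is a dense affine open subset $U' \subset U$ such that $\TT \cap U'$ is covered by the images of the rational points of finitely many integral covers of $U'$, each defined by a monic polynomial of degree at least $2$. The complement of $U'$ meets all but finitely many fibres of $\pi$ in $O(1)$ points. Let $V'$ be one of the covers.

Suppose that $\Q(\PP^1)$ is not algebraically closed in $\Q(V')$. After shrinking $U'$, the map $V' \to \PP^1$ factors through a curve of degree at least $2$ over $\PP^1$. So $V'(\Q)$ maps into a thin subset of $\PP^1(\Q)$. Such a subset accounts for $O(X)$ elements of $\XX$ (see \cite[\S 9.7]{Serre}). Since $\Omega(\bx) \ll X^{1/50}$, Proposition \ref{main} remains true when these are discarded.

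Otherwise, all but finitely many fibres of $V' \to \PP^1$ are geometrically integral, and we discard the exceptions. For fixed $\bx$ and $\gamma$, the formulas \eqref{param} give a birational map from $\PP^1$ to the fibre of $\pi$. Substituting them in the equation of $V'$ and clearing denominators gives a polynomial $\Phi \in \Z[\zeta_1,\zeta_2,Z]$, where $\zeta_1$, $\zeta_2$ are the coordinates of $\zeta$. It is irreducible over $\Q(\zeta_1,\zeta_2)$ and has degree at least $2$ in $Z$. Its total degree is bounded, and its largest coefficient satisfies $|\Phi| \leq X^{O(1)}$.

By Cohen's form of Hilbert's irreducibility theorem \cite[\S 2]{Cohen}, such a polynomial has a rational root for $O(|\Phi|^CR^{3/2}\log R)$ integer pairs $(\zeta_1,\zeta_2)$ of size at most $R$. Both $C$ and the implied constant depend only on the degree. Here $R = B^{1/2}X^{O(1)}$. If $\delta$ is small enough, this number is negligible compared with \eqref{zeta}.

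Thus, for the remaining $\bx$, Lemma \ref{fibre} holds for points outside $\TT$. We let $X \leq B^\delta$ run over large powers of $2$. Each fibre of $\pi$ then occurs $O(1)$ times, and Proposition \ref{main} gives
\[
N(U(\Q) \smallsetminus \TT; B) \gg B\sum_X (\log X)^{\#J + \kappa} \gg B(\log B)^{\rho - 1}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thin}}

Write $F = (s - z_0t)F_2$, and let $\mathcal{C}$ be the smooth conic $F_2(s,t) = Dw^2$. By \eqref{surface}, a point of $U(\Q)$ lies in $\TT_0$ exactly when its image under $\pi$ lifts to $\mathcal{C}(\Q)$. As the generic fibre of $\pi$ is geometrically integral, $\TT_0$ is thin.

If $D = 1$, then $\mathcal{C}$ contains $(1:0:1)$ and hence infinitely many rational points. Moreover the smooth conics of the fibration $\pi$ all have rational points. So $\TT_0 \neq \emptyset$ in this case.

Fix a point of $\TT_0$ and a corresponding point of $\mathcal{C}(\Q)$. Parametrize $\mathcal{C}$ by binary quadratic forms $(S:T:W)$, and let the primitive vector $\bx_0$ correspond to the chosen point. The form $T$ has two distinct roots, which generate $\Q(\sqrt{D})$. Since $F_2(z_0,1) = f'(z_0)$, the form $S - z_0T$ has two further distinct roots, which generate $\Q(\sqrt{Df'(z_0)})$. By hypothesis, this field is $\Q$ or $\Q(\sqrt{D})$.

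Take for the $G_j$ the irreducible factors of $T(S - z_0T)$, scaled so that $G_j(\bx_0) = 1$. Let $J$ index the factors of $S - z_0T$. Since $F(S,T) = D(S - z_0T)W^2$, the first two relations in \eqref{model} hold, and $cc'$ is the value of $TF(S,T)/W^2$ at $\bx_0$. Up to a square, this is the value of $Q = \Nm$ at the chosen point. So $cc' = \Nm\omega_0$ for some $\omega_0$. Taking $M$ sufficiently divisible, and taking for $\mathcal{B}$ a small disc around $\bx_0$, we obtain admissible data to which Lemma \ref{fibre} applies.

If $D = 1$, then $(\#J,\kappa) = (2,4)$. If $D \neq 1$, then $(\#J,\kappa)$ is $(2,1)$ or $(1,2)$, according as $S - z_0T$ is reducible or not.

All the points produced by Lemma \ref{fibre} lie in $\TT_0$. Restricting to $U'$ removes finitely many fibres of $\pi$, and $O(1)$ points from each of the others. The map $(S:T)$ has degree $2$, so each fibre occurs $O(1)$ times as $X \leq B^\delta$ runs over large powers of $2$. Proposition \ref{main} now gives
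\[
N(\TT_0 \cap U'; B) \gg B(\log B)^{\#J + \kappa + 1},
\]
as required. \qed

\subsection{Proof of Corollary \ref{counter}}

We apply Theorem \ref{thin} with $z_0 = 0$. For the first family, $D = 1$ and $f'(0) = 1$. Since $c^2 - 4$ is not a square, we have $r_f = 2$ and $\rho = 7$.

For the last surface, $D = -4$ and $f'(0) = -1$, and $\TT_0$ contains $(1:-1:1:0)$. The quadratic factor of $f$ has discriminant $5$, so $\rho = 4$. In both cases the exponent in Theorem \ref{thin} equals $\rho$. \qed

\end{document}
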